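\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\EL}{\mathsf E_L}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\DeclareMathOperator*{\avg}{avg}

\title[Skyrmion pairing in TBG]{Skyrmion pairing in twisted bilayer graphene}
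\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a repulsive interaction binds electrons in pairs in the chiral model of twisted bilayer graphene near a simple magic angle, by the mechanism proposed by Khalaf, Chatterjee, Bultinck, Zaletel and Vishwanath. We consider the many-electron Hamiltonian of the central bands, with valley and spin and with a screened Keldysh interaction, in a scaling limit in which the sample and the screening length are large and the bands are nearly flat. The first result is that its ground state energies converge to the minima of a nonlinear sigma model, with electric charge equal to topological charge. No Hartree--Fock approximation is made. The second result is a lower bound on the pair binding energy. It shows that any non-zero superexchange produces pairing once the sample is large compared with the screening length.
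\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

A central question about twisted bilayer graphene (TBG) is whether the repulsion between electrons can, on its own, make them pair. Khalaf, Chatterjee, Bultinck, Zaletel and Vishwanath \cite{KCBZV} proposed that it does so for a topological reason. The nearly flat bands carry two ferromagnets with opposite Chern numbers, and added charge enters them as skyrmions. The band dispersion couples the two ferromagnets and binds the skyrmions into objects of charge two. In this paper we establish this mechanism, in a scaling limit, starting from the many-electron Hamiltonian.

Let $H(\alpha)$ be the chiral Hamiltonian of Tarnopolsky, Kruchkov and Vishwanath \cite{TKV}, recalled in \S\ref{s:rev}, and let $\alpha\geq\alpha_0$ be close to a simple real magic parameter $\alpha_0$. The two central bands fill an interval $[-b(\alpha),b(\alpha)]$, with $b(\alpha_0)=0$. We put electrons with $n\geq2$ flavours in these bands, on a torus of $L\times L$ moir\'e cells. Including valley gives $n=2$, and including valley and spin gives $n=4$. The interaction is $gV$, where $g>0$ and
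\begin{equation}
\label{eq:V}
 \widehat V(\eta)=\Bigl(|\eta|^2+\ell^{-2}\,\tfrac12d|\eta|\coth(\tfrac12d|\eta|)\Bigr)^{-1},
 \qquad \ell>0,\ d\geq0 .
\end{equation}
For $g=2\pi/r_*$ and $\ell^2=r_*d/2\epsilon$ we obtain $2\pi/(r_*|\eta|^2+\epsilon|\eta|\coth(\frac12d|\eta|))$. This is the double-gate screened Coulomb interaction in a sheet with Keldysh polarisation length $r_*$ \cite{Kel}. For $d=0$, $V$ is the two-dimensional Yukawa potential. In all cases $\widehat V$ is a completely monotone function of $|\eta|^2$, so $V$ is positive and radially decreasing.

In units of $g$ the many-electron Hamiltonian is
\begin{equation}
\label{eq:H}
 \mathbb H=g^{-1}\dG(H(\alpha))+\VV ,
\end{equation}
where $\VV$, defined in \eqref{eq:VV}, is the projected interaction with average subtraction studied in \cite{BLS,SRML}. Let $\EL(Q)$ be the lowest eigenvalue of $\mathbb H$ with $Q$ electrons more than at charge neutrality. We fix $d\geq 0$, $\lambda>0$, $\tau\geq0$ and study the limit
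\begin{equation}
\label{eq:scal}
 3\mathbb N\ni L\to\infty,\qquad \ell=\lambda L,\qquad \alpha\to\alpha_0,\qquad
 \tau_L:=L\,b(\alpha)/g\to\tau .
\end{equation}
The coupling $g$ may be fixed or may depend on $L$.

The limit is described by a classical functional on the torus $\T=\C/\Lambda$, where $\Lambda$ is the moir\'e lattice. Let $\mathcal M$ be the set of pairs $m=(m_+,m_-)$ of $H^1$ maps from $\T$ to orthogonal projections on $\C^n$ whose ranks add up to $n$. Put
\[
 j(u):=\tfrac{i}{2\pi}\tr\bigl(u[\partial_1u,\partial_2u]\bigr),\qquad q_m:=j(m_+)-j(m_-),
\]
and, with $|\cdot|$ denoting the Hilbert--Schmidt norm,
\begin{equation}
\label{eq:sigma}
 \cE(m):=\frac12\int_\T\Bigl(\kappa|\nabla m_+|^2+\kappa|\nabla m_-|^2
 +J\tau^2|m_++m_--I|^2+q_m(\lambda^{-2}-\Delta)^{-1}q_m\Bigr)d\xi .
\end{equation}
The stiffness $\kappa>0$ and the superexchange constant $J>0$ are given by the one-body formulas \eqref{eq:kJ}. Theorem~\ref{t:1} states that for every $Q\in\mathbb Z$,
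\begin{equation}
\label{eq:eQ}
 \EL(Q)-\EL(0)\longrightarrow e(Q):=\inf\Bigl\{\cE(m):m\in\mathcal M,\ \int_\T q_m=Q\Bigr\},
\end{equation}
and that ground states concentrate on the minimisers.

Theorem~\ref{t:2} is the pairing result. In its simplest case it says that for $\lambda\leq1$,
\begin{equation}
\label{eq:pair}
 \lim\bigl(2\EL(1)-\EL(2)-\EL(0)\bigr)\geq c\log(1+\tau\lambda)-C\lambda ,
\end{equation}
with $c,C>0$ independent of $\lambda$ and $\tau$. A bound of the same form holds at every odd charge. The parameter $\tau\lambda=\lim\ell\, b(\alpha)/g$ does not involve the size of the sample. However small its positive value, two electrons bind when $L/\ell$ is large, and the binding energy stays bounded below as $L/\ell\to\infty$. This is the prediction of \cite[\S IV]{KCBZV}. For exactly flat bands the left hand side of \eqref{eq:pair} is $\cO(\lambda)$, so the pairing is due to the dispersion.

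The results have three limitations. The limit \eqref{eq:scal} is taken before $L/\ell\to\infty$, so we do not treat the thermodynamic limit at fixed $\alpha$ and $\ell$. The logarithmic behaviour of $V$ below the scale $\ell$ is essential: it makes a localised charge cost about $\log\ell$, whereas for $r_*=0$ the comparison between electrons and skyrmions is a numerical matter. Finally, we prove binding and not superconducting order. As in the isotropic model of \cite{KCBZV}, the pairs are extended objects.

The main difficulty is the lower bound in \eqref{eq:eQ}, which concerns arbitrary many-body states. In \S\ref{s:int} we attach to states of bounded energy a measure on classical fields $m$. In \S\ref{s:exch} a completion of squares gives the sharp constants $\kappa$ and $J$. In \S\ref{s:charge} we show that the electric charge density is $q_m$. The reason is that in a Chern band the exponentiated charge of a region can be deformed to a cyclic shift along its boundary, and that shift measures the holonomy of $m$.

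We end with a discussion of earlier work. Becker, Lin and Stubbs \cite{BLS} studied the Slater determinant ground states of $\VV$ at a magic angle. Stubbs, Ragone, MacDonald and Lin \cite{SRML} found all its ground states at neutrality, and listed the excitations, with skyrmion pairing as motivation, as an open problem. Stubbs and Zworski \cite{SZ} proved that the Hartree--Fock Hessian of the one-flavour model is coercive. Their theorem is our starting point: $J$ is a matrix element of the inverse of that Hessian.

The identification of electric and topological charge in quantum Hall ferromagnets goes back to Sondhi, Karlhede, Kivelson and Rezayi \cite{SKKR}. Exact skyrmion states for contact interactions in a Landau level were found in \cite{MFB}. For $n=2$, \eqref{eq:sigma} is the static part of the functional \cite[(5)]{KCBZV}, derived there for slowly varying fields. Pairing has been seen numerically, by DMRG for coupled Landau levels \cite{CIZ} and by Hartree--Fock calculations for TBG \cite{Kwan}. On the other hand, Bernevig et al.\ \cite{TBGV} found no pairing among the exact two-electron excitations of the flat bands. We know of no previous proof of \eqref{eq:eQ} or of pair binding in a many-body model of TBG.

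\section{Review of the chiral model of TBG}
\label{s:rev}

We use the coordinates of \cite[\S2]{SZ}: $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z\oplus\omega\mathbb Z$, $K=\frac43\pi$, $\langle z,w\rangle=\operatorname{Re}z\bar w$, and $\Lambda^*$ is the dual lattice. The Hamiltonian is
\[
 H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\D(\alpha)&0\end{pmatrix},\qquad
 D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},
\]
where $U$ is smooth, $U(z+\gamma)=e^{i\langle\gamma,K\rangle}U(z)$ for $\gamma\in\Lambda$, $U(\omega z)=\omega U(z)$ and $\overline{U(\bar z)}=-U(-z)$. The operator $D(\alpha)$ commutes with the translations
$u\mapsto\operatorname{diag}(e^{i\langle\gamma,K\rangle},e^{-i\langle\gamma,K\rangle})u(\cdot+\gamma)$.
These are ordinary translations when $\gamma\in\Sigma:=3\Lambda$.

The Bloch eigenvalues are $\pm E_j(\alpha,k)$, $0\leq E_1\leq E_2\leq\cdots$, and $b(\alpha):=\max_kE_1(\alpha,k)$. Magic parameters are the zeros of $b$, and they form a discrete set \cite{BEWZ}. We fix a real magic $\alpha_0$ which is simple, so that $\min_kE_2(\alpha_0,k)>0$. The first magic parameter of the Bistritzer--MacDonald potential is an example \cite[Theorem 3]{BHZ23}. The kernels of $D(\alpha_0)+k$ and of its adjoint form line bundles $E_\pm$ over $\C/\Lambda^*$, and $c_1(E_\pm)=\mp1$ \cite[Theorem 4]{BHZ25}.

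For real $\alpha$ near $\alpha_0$ let $P$ be the spectral projection onto the two central bands. It is a function of $H(\alpha)^2$, so $P=P_+\oplus P_-$. The rotation $z\mapsto\omega z$ commutes with $P_\pm$ and normalises the translations. The antiunitary map $\mathscr T(u_1,u_2):=(\bar u_2,-\bar u_1)$ commutes with translations and satisfies $\mathscr TD(\alpha)=-D(\alpha)^*\mathscr T$. Hence, for scalar functions $f$,
\begin{equation}
\label{eq:T}
 \mathscr TP_+fP_+\mathscr T^{-1}=P_-\bar fP_- .
\end{equation}
It also follows that the Hamiltonian $\overline{H(\alpha)}$ of the second valley is conjugate to $H(\alpha)$ by a constant unitary matrix. This is why valley counts as a flavour.

Since $c_1(E_+\oplus E_-)=0$, that bundle has a smooth orthonormal frame. We transport it to nearby $\alpha$, analytically in $\alpha$ and preserving the splitting. The inverse Bloch transform gives an orthonormal basis $\{\mathsf w_i\}$ of $\Ran P$, made of the translates of two Schwartz functions which depend continuously on $\alpha$. It identifies $\Ran P$ with $\ell^2(\Lambda;\C^2)$. We denote the standard basis by $e_i$, use the same letter for an index and its lattice site, and write $X=(X_1,X_2)$ for multiplication by the site.

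A \emph{symbol} is a smooth matrix function on $\C/\Lambda^*$, identified with a convolution operator with rapidly decaying kernel. We write $\Tr$ for the trace per unit area and $\langle a,a'\rangle:=\Tr a^*a'$, $\|a\|_2^2:=\langle a,a\rangle$. In our basis $P_\pm$ become symbols $\Pi_\pm$ independent of $\alpha$, and $PH(\alpha)P=b(\alpha)h_\alpha$ with $h_\alpha$ an off-diagonal Hermitian symbol of norm one. By analyticity, $h_\alpha$ converges in $C^\infty$ as $\alpha\downarrow\alpha_0$ to a symbol $h=h_{\alpha_0}\neq0$.

The matrix of $PfP$ is denoted by $A(f)$. It commutes with $\Pi_\pm$, and
\begin{equation}
\label{eq:Aeta}
 A_\eta:=A(e^{i\langle\eta,\cdot\rangle})=e^{i\langle\eta,X\rangle}\Lambda_\eta,\qquad \Lambda_0=I,
\end{equation}
where the symbol $\Lambda_\eta$ is a Schwartz function of $\eta$. We use the norms
\[
 \|a\|_{x,M}:=\sum_{i,j}\langle i-x\rangle^M\langle j-x\rangle^M|a_{ij}| .
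\]
They are submultiplicative and dominate the trace norm.

The following lemma is a continuous relative of the linear independence of form factors used in \cite{SRML}.

\begin{lem}
\label{l:dense}
For $\alpha=\alpha_0$ the operators $\Pi_+A(f)$, $f\in C_c^\infty(\C)$, are dense in the Banach space $\{a=\Pi_+a\Pi_+:\|a\|_{0,1}<\infty\}$.
\end{lem}

\begin{proof}
Let $u_k$ span $\ker(D(\alpha_0)+k)$. The Wronskian $\det(u_k,u_0)$ is periodic and annihilated by $2D_{\bar z}+k$, so it vanishes for $k\notin\Lambda^*$. Hence $P_+\mathsf w_i=F_iu_0$ on $\{u_0\ne0\}$, and $D(\alpha_0)P_+\mathsf w_i=0$ shows that $F_i$ is holomorphic. The zeros of $u_0$ are isolated, because locally $u_0$ is an invertible matrix times a holomorphic vector.

A continuous functional has the form $a\mapsto\tr(\beta a)$ with $|\beta_{ij}|\leq C\langle i\rangle\langle j\rangle$. If it annihilates every $\Pi_+A(f)$, then $\sum\beta_{ij}F_i(z)\overline{F_j(z')}$ vanishes for $z=z'$. This function is holomorphic in $(z,\bar z')$ on a connected set, so it vanishes identically. Thus $\sum\beta_{ij}P_+\mathsf w_i(z)\,P_+\mathsf w_j(z')^*=0$, which means that $\Pi_+\beta\Pi_+=0$. The Hahn--Banach theorem gives the result.
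\end{proof}

\section{Many body states of bounded energy}
\label{s:int}

\subsection{The projected interaction}
On $\T_L:=\C/L\Lambda$ the central bands are $\hh=\hh_+\oplus\hh_-=\ell^2(\Lambda/L\Lambda;\C^2)$. We periodise vectors and operators without changing notation. Distances are then taken on the torus, so periodisation does not increase $\|a\|_{x,M}$. Put $\Sigma_L:=\Sigma/L\Lambda$, and let $\avg_x$ be the average over $x\in\Sigma_L$. We always assume \eqref{eq:scal} with $L$ large, and constants are independent of $L$.

The many-body space is the fermionic Fock space over $\hh\otimes\C^n$, with the usual maps $\dG$ and $\Gamma$. Operators on $\hh$ act as the identity on $\C^n$. We write $\langle O\rangle_\psi:=\langle\psi,O\psi\rangle$, $|O|^2:=O^*O$, and
\begin{equation}
\label{eq:VV}
\begin{gathered}
 \varrho(a):=\dG(a)-\tfrac n2\tr a,\qquad \rho(f):=\varrho(A(f)),\qquad \rho_\eta:=\varrho(A_\eta),\\
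 \VV:=\frac1{2|\T_L|}\sum_{\eta\in\Lambda^*/L}\widehat V(\eta)\,|\rho_\eta|^2 .
\end{gathered}
\end{equation}
Thus $\mathbb H=\VV+\tau_LL^{-1}\dG(h_\alpha)$, and the charge $Q$ is the eigenvalue of $\rho(1)$. A sequence $\psi=\psi_L$ has \emph{bounded energy} if $\|\psi\|+\langle\VV\rangle_\psi=\cO(1)$.

Let $\cA$ be the algebra of families of matrices with $|a_{ij}|\leq C_M\langle i-j\rangle^{-M}$ for all $M$, uniformly in $L$. For $S\subset\Sigma_L$ let $\cA(S)$ be the ideal defined by the additional factor $\langle\operatorname{dist}(i,S)\rangle^{-M}$. Weighted Schur norms and Gronwall's inequality show that generators bounded in $\cA$ have propagators bounded in $\cA$ for bounded times.

With respect to the smaller translation group $\Sigma$, $\Ran\Pi_+$ corresponds to a bundle $E'$ over $\C/\Sigma^*$ of rank $9$ and Chern number $-1$. It has a trivial subbundle of rank $4$. Hence there are rapidly decaying $w^1,\dots,w^4\in\Ran\Pi_+$ whose translates $w_x^\beta$, $x\in\Sigma$, are orthonormal. They remain orthonormal after periodisation. Let $\mathscr T_0:\Ran\Pi_+\to\Ran\Pi_-$ represent $\mathscr T$ at $\alpha_0$, and put
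\[
 w_x^+:=w^1_x,\qquad w_x^-:=\mathscr T_0w_x^+,\qquad p_x^\pm:=|w_x^\pm\rangle\langle w_x^\pm|,\qquad
 \iota(a):=a\oplus\mathscr T_0a^*\mathscr T_0^{-1}.
\]

\subsection{Control of local observables}
Let $\mathfrak g$ be the Lie algebra of operators $a=a_+\oplus a_-$ on $\hh$ with $\tr a_+=\tr a_-$. It contains the range of $\iota$ and, by \eqref{eq:T}, every $A(f)$. Writing $a_x$ for the translate of $a$ by $x$, define
\[
 \cN(a)^2:=\sum_{x\in\Sigma_L}\|\varrho(a_x)\psi\|^2,\qquad
 \ee_x(\psi):=\sup\bigl\{\|\varrho(a)\psi\|^2:a\in\mathfrak g,\ \|a\|_{x,3}\leq1\bigr\}.
\]

\begin{prop}
\label{p:loc}
For all $a\in\mathfrak g$, $x\in\Sigma_L$ and all vectors $\psi,\psi'$,
\begin{gather}
\label{eq:loc1}
 \cN(a)^2\leq C\|a\|_{0,1}^2\langle\VV\rangle_\psi,\qquad
 \sum_{x\in\Sigma_L}\ee_x(\psi)\leq C\langle\VV\rangle_\psi,\\
\label{eq:loc2}
 |\langle\psi',\varrho(a)\psi\rangle|\leq C\|a\|_{x,3}\,\ee_x(\psi')^{\frac12}\ee_x(\psi)^{\frac12}.
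\end{gather}
\end{prop}

\begin{proof}
The seminorm $\cN$ is translation invariant. Since $\varrho([a,a'])=[\varrho(a),\varrho(a')]$,
\begin{equation}
\label{eq:comm}
 \cN([a,a'])\leq 2n\bigl(\|a\|_{\tr}\,\cN(a')+\|a'\|_{\tr}\,\cN(a)\bigr).
\end{equation}
We work in $\hh_+$ and drop the superscript. Let $\mathcal V$ be the finite set consisting of $w_0$, of $w_x$ for the four neighbours $x=\pm3,\pm3\omega$, and of $\Pi_+e_i$ for $i$ in one cell of $\Sigma$. Put
$\Theta:=\max_{v,v'\in\mathcal V}\cN(\iota(|v\rangle\langle v'|))$. We first show that
\begin{equation}
\label{eq:Theta}
 \cN(a)\leq C\|a\|_{0,1}\Theta,\qquad a\in\mathfrak g .
\end{equation}

Let $b_x(v):=|(I-p_x)v\rangle\langle w_x|$ and $\delta_x(v):=\cN(b_x(v))+\cN(b_x(v)^*)$. For $b=b_0(v)$ we have $[b,p_0]=b$. The second component of $\iota$ reverses products, so
\[
 \iota(b)+[\iota(b),\iota(p_0)]=2b\oplus0 .
\]
This identity and its adjoint give $\delta_0(v)\leq C\Theta$ for $v\in\mathcal V$.

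Next, join $0$ to $x$ by a shortest path $0=x_0,x_1,\dots,x_k=x$ in $\Sigma_L$. The rotation $g_l:=\exp\frac\pi2(b_{x_l}(w_{x_{l+1}})-b_{x_l}(w_{x_{l+1}})^*)$ maps $w_{x_l}$ to $w_{x_{l+1}}$. Hence $g_{k-1}\cdots g_1$ conjugates $b_0(w_{x_1})$ to $b_0(w_x)$, and
\[
 \|\varrho(b_0(w_x))\psi\|\leq\|\varrho(b_0(w_{x_1}))\psi\|+n\sum_l\|(\Gamma(g_l)-I)\psi\| .
\]
The same holds for the adjoints. We bound each term of the sum using the generator of $g_l$, and take the $\ell^2$ norm over translations. This gives $\delta_0(w_x)\leq C|x|\Theta$.

For $x\neq0$ and $v\perp w_0,w_x$ we have $b_0(v)=[b_x(v),b_0(w_x)]$. Splitting off the components along $w_0$ and $w_x$, we obtain $\delta_0(v)\leq C(\delta_x(v)+\|v\|\delta_0(w_x))$ for every $v$. Therefore $\delta_0(\Pi_+e_i)\leq C\langle i\rangle\Theta$. Finally, every operator $a$ on $\hh_+$ satisfies
\begin{equation}
\label{eq:dec}
 a-(\tr a)p_0=b_0(aw_0)+b_0(a^*w_0)^*+\sum_{i,j}a_{ij}\bigl[b_0(\Pi_+e_i),b_0(\Pi_+e_j)^*\bigr],
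\end{equation}
so $\cN(a-(\tr a)p_0)\leq C\|a\|_{0,1}\Theta$. The same argument applies in $\hh_-$, with all vectors replaced by their images under $\mathscr T_0$. For $a\in\mathfrak g$ the two trace terms combine into a multiple of $\iota(p_0)$. This proves \eqref{eq:Theta}.

If $f\in C_c^\infty(\C)$, then Plancherel's formula, the Cauchy--Schwarz inequality and $\widehat V(\eta)\geq c\langle\eta\rangle^{-2}$ give $\cN(A(f))^2\leq C_f\langle\VV\rangle_\psi$. By Lemma~\ref{l:dense}, \eqref{eq:T} and continuity in $\alpha$, each of the finitely many operators defining $\Theta$ is within $\varepsilon$ of some $A(f)$ in the norm $\|\cdot\|_{0,1}$, with $f$ independent of $L$. Applying \eqref{eq:Theta} to the differences gives $\Theta\leq C_\varepsilon\langle\VV\rangle_\psi^{1/2}+C\varepsilon\Theta$. A small fixed $\varepsilon$ now yields the first estimate in \eqref{eq:loc1}.

With matrix units $e_{ij}$, put
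\[
 \beta^x_{ij}:=\sum_\pm\bigl(\Pi_\pm e_{ij}\Pi_\pm-\tr(\Pi_\pm e_{ij})p_x^\pm+\tfrac12\delta_{ij}p_x^\pm\bigr)\in\mathfrak g .
\]
Then $\|\beta_{ij}^x\|_{x,1}\leq C\langle i-x\rangle\langle j-x\rangle$, and $a=\sum a_{ij}\beta_{ij}^x$ for $a\in\mathfrak g$. Hence
$\sum_x\ee_x(\psi)\leq\sum_{i,j}\langle i\rangle^{-6}\langle j\rangle^{-6}\cN(\beta^0_{ij})^2\leq C\langle\VV\rangle_\psi$.

For \eqref{eq:loc2} take $x=0$. For a commutator of two elements of $\mathfrak g$ the bound is immediate, with the product of their norms on the right. The first two terms in \eqref{eq:dec} are such commutators as well: if $b=b_0(v)$ and $p'$ projects onto $w_0^2$, then $b=[b-\frac12p'b,\,p_0-p']$. What remains is $O=\varrho(\iota(p_0))$. It is self-adjoint with integer spectrum, so $|\langle\psi',O\psi\rangle|\leq\|O\psi'\|\|O\psi\|$.
\end{proof}

\subsection{Defect measures}
Let $c_a(v)$ annihilate $v\in\hh$ with flavour $a$. For smooth $n\times n$ matrix functions $\phi$ on $\T$ put
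\[
 (S_x^\pm)_{ab}:=c_b^*(w_x^\pm)c_a(w_x^\pm),\qquad \mathsf M^\pm(\phi):=\avg_x\tr\bigl(\phi(x/L)S_x^\pm\bigr).
\]
These operators are bounded and commute up to $\cO(L^{-2})$. Modulo sequences tending to zero they generate a commutative $C^*$-algebra. For $\phi\geq0$ we have $0\leq\mathsf M^\pm(\phi)\leq\avg_x\tr\phi(x/L)$. So the characters have the form $\mathsf M^\pm(\phi)\mapsto|\T|^{-1}\int\tr(\phi m_\pm)$, with $m$ in the weak-$*$ compact set
\[
 \mathscr X:=\{(m_+,m_-):m_\pm\in L^\infty(\T;\C^{n\times n}),\ 0\leq m_\pm\leq I\}.
\]
Every bounded sequence $\psi$ therefore has a subsequence with a \emph{defect measure}: a measure $\mu$ on $\mathscr X$ such that $\langle F(\mathsf M)\rangle_\psi\to\int F(m)\,d\mu$ for every polynomial $F$ in the $\mathsf M^\pm(\phi)$.

By \eqref{eq:Aeta}, $\|[\rho_\eta,\mathsf M^\pm(\phi)]\|\leq C|\eta|\langle\eta\rangle^{-2}$. Since $\widehat V(\eta)\leq|\eta|^{-2}$, we can localise in $m$:
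\begin{equation}
\label{eq:cond}
 \text{if $\psi$ has bounded energy, so does $F(\mathsf M)\psi$, with defect measure $|F|^2\mu$.}
\end{equation}

The next result says that a state of bounded energy is locally a mixture of Slater states. It plays the role of the one- and two-block estimates of \cite{GPV}. Let $\xi_1,\dots,\xi_N\in\T$ be distinct, and let $y_l\in\Sigma_L$ satisfy $y_l/L\to\xi_l$. Let $\mathfrak A$ be the CAR algebra over $N$ orthogonal copies of $\ell^2(\Lambda;\C^2)\otimes\C^n$. For a polynomial $O\in\mathfrak A$ in the fields of rapidly decaying vectors, define $O_x$ by translating the $l$-th copy by $x+y_l$ and periodising. Put $\gamma_m:=\Pi_+\otimes m_++\Pi_-\otimes m_-$.

\begin{prop}
\label{p:block}
Let $\psi$ have bounded energy and defect measure $\mu$. For almost every $(m,\xi)$ the matrices $m_\pm(\xi)$ are projections whose ranks add up to $n$. For $\chi\in C(\T)$,
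\begin{equation}
\label{eq:block}
 \avg_x\chi(x/L)\langle O_x\rangle_\psi\longrightarrow
 |\T|^{-1}\iint\chi(\xi)\,\omega_{m,\xi}(O)\,d\xi\,d\mu(m),
\end{equation}
where $\omega_{m,\xi}$ is the Slater state with one-particle projection $\bigoplus_l\gamma_m(\xi+\xi_l)$.
\end{prop}

\begin{proof}
The $N$ copies are asymptotically orthogonal, and $[O_x,\mathsf M^\pm(\phi)]=\cO(L^{-2})$. Along a subsequence, the limits of $\avg_x\chi(x/L)\langle F(\mathsf M)O_x\rangle_\psi$ thus define a positive functional on $C(\mathscr X\times\T)\otimes\mathfrak A$. Disintegrating it gives \eqref{eq:block} for some states $\omega_{m,\xi}$, which we must identify.

Let $v\in\Ran\Pi_\pm$ be rapidly decaying, let $x':=x+y_l$, and let $v'$ be the translate of $v$ by $x'$. For $y\in\Sigma_L$ put $v'':=(I-p_y^\pm)v'$ and $\beta:=|v''\rangle\langle w_y^\pm|\in\mathfrak g$. The anticommutation relations give
\[
 c_a(w^\pm_y)\varrho(\beta^*)=\sum_b(I-S_y^\pm)_{ab}c_b(v''),\qquad
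 c_b^*(w^\pm_y)\varrho(\beta)=-\sum_a(S_y^\pm)_{ab}c_a^*(v'').
\]
Apply these identities to $\psi$ and average over $y$ with weight $\vartheta_\delta((x'-y)/L)$, where $\vartheta_\delta$ is a mollifier on $\T$ of width $\delta$. Replacing $v''$ by $v'$ on the right costs $\cO_\delta(L^{-2})$. Since $\|\beta\|_{x',1}\leq C\delta L$, \eqref{eq:loc1} shows that the left hand sides have mean square at most $C\delta^2$ with respect to $x$.

Let $L\to\infty$ and then $\delta\to0$. We find that, almost everywhere, the fields of the $l$-th copy satisfy
\[
 \omega_{m,\xi}\bigl(|c(v\otimes(I-m_\pm(\xi+\xi_l))u)|^2\bigr)
 =\omega_{m,\xi}\bigl(|c^*(v\otimes m_\pm(\xi+\xi_l)u)|^2\bigr)=0,\qquad u\in\C^n .
\]
Taking an anticommutator gives $m_\pm(I-m_\pm)=0$, and these relations then characterise the stated Slater state. The condition on the ranks follows from $\avg_x\|\varrho(p_x^++p_x^-)\psi\|^2=\cO(L^{-2})$.
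\end{proof}

\section{Stiffness and superexchange}
\label{s:exch}

\subsection{Cell problems}
For a radial function $0\leq\widehat W\leq|\eta|^{-2}$ and $\alpha=\alpha_0$, define
\begin{equation}
\label{eq:kJ}
\begin{gathered}
 \cD_W(a):=\frac1{8\pi^2}\int_\C\widehat W(\eta)\,\|[A_\eta,a]\|_2^2\,d\eta,\\
 \kappa_W:=\inf_\theta\cD_W(\Pi_+X_1\Pi_++\theta),\qquad
 J_W:=\sup_s\bigl(2\langle h,s\rangle-\cD_W(s)\bigr).
\end{gathered}
\end{equation}
Here $\theta$ ranges over Hermitian symbols on $\Ran\Pi_+$, and $s$ over off-diagonal Hermitian symbols. The commutators are $\cO(|\eta|\langle\eta\rangle^{-\infty})$, so the integrals converge. For $\widehat W=|\eta|^{-2}$ we omit the subscript. This defines the constants $\kappa$ and $J$ in \eqref{eq:sigma}.

The operator $\Pi_\pm\langle p,X\rangle\Pi_\pm$ differs from $P_\pm\langle p,z\rangle P_\pm$ by a symbol. Hence the quadratic forms $p\mapsto\inf_\theta\cD_W(\Pi_\pm\langle p,X\rangle\Pi_\pm+\theta)$ are invariant under rotation by $\omega$ and are exchanged by $\mathscr T$. Both are therefore equal to $\kappa_W|p|^2$.

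We call $W$ \emph{regular} if $\widehat W=2\widehat\zeta^{\,2}$ with $\widehat\zeta\in C_c^\infty$ real and radial, $\widehat\zeta(0)\neq0$, and $\sup|\eta|^2\widehat W<1$. For such $W$ put
\[
 B_r:=A(\zeta(\cdot-r)),\qquad
 \cL a:=\int[B_r,[B_r,a]]\,dr=\frac1{8\pi^2}\int\widehat W(\eta)[A_{-\eta},[A_\eta,a]]\,d\eta .
\]
Up to a constant factor, $\cD_W(s)=\langle s,\cL s\rangle$ is the Hartree--Fock Hessian of \cite{SZ} for the potential $W$. By \cite[Theorem 2]{SZ} and the remark following it,
\begin{equation}
\label{eq:SZ}
 \cD_W(s)\geq c_W\|s\|_2^2\quad\text{for off-diagonal $s$, with } c_W>0 .
\end{equation}

\begin{lem}
\label{l:cell}
Let $W$ be regular. For $\alpha\geq\alpha_0$ near $\alpha_0$ there are Hermitian symbols $s_\alpha$ (off-diagonal) and $\theta_j^\pm$ (on $\Ran\Pi_\pm$), continuous in $\alpha$ with values in $C^\infty$, such that
\[
 \cL s_\alpha=h_\alpha,\qquad \cL X_j^\pm=0,\qquad X_j^\pm:=\Pi_\pm X_j\Pi_\pm+\theta_j^\pm .
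\]
At $\alpha_0$ we have $\cD_W(s_{\alpha_0})=J_W$ and $\cD_W(X_i^\pm,X_j^\pm)=\kappa_W\delta_{ij}$. Moreover $0<\kappa_W\leq\kappa$ and $0<J\leq J_W<\infty$, and $(\kappa_W,J_W)\to(\kappa,J)$ along regular $\widehat W\uparrow|\eta|^{-2}$.
\end{lem}

\begin{proof}
On each of the four blocks of symbols, $\cL$ is multiplication by a smooth positive function of $k$ minus an operator with a smooth kernel. It is therefore Fredholm, and solutions with smooth data are smooth. By \eqref{eq:SZ} it is invertible on the off-diagonal blocks, at $\alpha_0$ and nearby. On a diagonal block the kernel is $\C\Pi_\pm$, since $\Lambda_\eta$ is invertible for small $\eta$. The symbol $\cL(\Pi_\pm X_j\Pi_\pm)$ is orthogonal to $\Pi_\pm$, because $[A_\eta,\Pi_\pm]=0$. This gives the solutions. The equations are the Euler--Lagrange equations of \eqref{eq:kJ}, which gives the two identities.

We have $J>0$ because $h\ne0$. If $\kappa_W=0$, then $X_1^+$ commutes with $A_\eta$ for small $\eta$. Differentiating in $\eta_2$, we see that it commutes with $\Pi_+X_2\Pi_++\theta$ for some symbol $\theta$. But these two operators are, up to a constant, the components of a connection on $E_+$. That connection would be flat, which contradicts $c_1(E_+)\neq0$.

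Let $\widehat W\uparrow|\eta|^{-2}$. The coercivity of the first form in the sequence shows that the optimisers $s$ and $\theta\perp\Pi_+$ are bounded in $L^2$. By weak lower semicontinuity, $\kappa_W$ and $J_W$ converge to the values of the problems \eqref{eq:kJ} for $\cD$, taken over $\theta,s\in L^2$. By \eqref{eq:Aeta}, $\cD(a)+\|a\|_2^2$ is equivalent to
$\|a\|_2^2+\int_{|\eta|<1}\|a(\cdot+\eta)-a\|_2^2|\eta|^{-2}d\eta$.
Mollifying and projecting onto the blocks shows that smooth symbols are dense in this norm. So the limits are $\kappa$ and $J$.
\end{proof}

\subsection{The many body lower bound}
Define $\VV_W$ as in \eqref{eq:VV}, with $W$ in place of $V$. We write $|\nabla m|^2:=|\nabla m_+|^2+|\nabla m_-|^2$, and set $\int|\nabla m|^2=\infty$ if $m\notin H^1$.

\begin{prop}
\label{p:low}
If $W$ is regular, then $\VV_W+\tau_LL^{-1}\dG(h_\alpha)\geq-C$. If $\psi$ has bounded energy and defect measure $\mu$, then
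\begin{equation}
\label{eq:low}
 \liminf\bigl\langle\VV_W+\tau_LL^{-1}\dG(h_\alpha)\bigr\rangle_\psi\geq
 \frac12\iint\bigl(\kappa_W|\nabla m|^2-J_W\tau^2|m_+-m_-|^2\bigr)d\xi\,d\mu .
\end{equation}
The same holds with $\tau_L$ and $\tau$ replaced by $0$. In particular $\iint|\nabla m|^2d\xi\,d\mu<\infty$, and $\mu$ is concentrated on $\mathcal M$.
\end{prop}

\begin{proof}
We have $\VV_W=\int_{\T_L}\varrho(B_r)^2dr$. For self-adjoint $Z$ on $\hh\otimes\C^n$, the operator $Y_r(Z):=\dG([B_r,Z])$ is skew-adjoint. Therefore
\begin{equation}
\label{eq:square}
 \VV_W=\int_{\T_L}|\varrho(B_r)-Y_r(Z)|^2dr+\dG(\cL Z)-\int_{\T_L}|Y_r(Z)|^2dr .
\end{equation}
The equations of Lemma~\ref{l:cell} hold on the torus up to errors $\cO(L^{-\infty})$, which we omit. Take $Z_0:=-\tau_LL^{-1}s_\alpha$, and let $\mathbb K\geq0$ be the first term on the right of \eqref{eq:square} for this choice. Then
\begin{equation}
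\label{eq:K}
 \VV_W+\tau_LL^{-1}\dG(h_\alpha)=\mathbb K-\int|Y_r(Z_0)|^2dr .
\end{equation}
Since $\|Y_r(Z_0)\|\leq C/L$, the first assertion follows. Also $\widehat W\leq\widehat V$ for large $L$, so $\langle\VV_W\rangle_\psi$ and $\langle\mathbb K\rangle_\psi$ are bounded.

For a pair $\phi=(\phi_+,\phi_-)$ of smooth Hermitian matrix functions on $\T$, put
\begin{equation}
\label{eq:Z}
 Z_\phi:=\sum_\pm\Pi_\pm\Bigl(\phi_\pm(X/L)+L^{-1}\sum_j\operatorname{Re}\bigl(\theta_j^\pm\,\partial_j\phi_\pm(X/L)\bigr)\Bigr)\Pi_\pm .
\end{equation}
Taylor expansion at $r=L\xi$ gives
\begin{equation}
\label{eq:taylor}
 Z_\phi=\sum_\pm\Pi_\pm\otimes\phi_\pm(\xi)+L^{-1}\sum_{\pm,j}(X_j^\pm-r_j\Pi_\pm)\otimes\partial_j\phi_\pm(\xi)+\cdots .
\end{equation}
The remainder after $M$ terms has entries $\cO(L^{-M}\langle i-r\rangle^M\langle i-i'\rangle^{-\infty})$. Hence, in trace norm,
\[
 L[B_r,Z_0+Z_\phi]=y+o(1),\qquad
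 y:=\sum_{\pm,j}[B_r,X_j^\pm]\otimes\partial_j\phi_\pm(\xi)-\tau[B_r,s_{\alpha_0}]\otimes I ,
\]
with $y$ evaluated at $\alpha_0$.

In the Slater state $\gamma_m$ the expectation of $|\dG(y)|^2$ is $|\tr(y\gamma_m)|^2+\frac12\|[y,\gamma_m]\|_{\rm HS}^2$. The first term vanishes, since $\tr[B_r,X_j^\pm]=0$ and $[B_r,s_{\alpha_0}]$ is off-diagonal. In the second term the four blocks are orthogonal, and the average of $\|[B_r,a]\|^2_{\rm HS}$ over $r$ is $\cD_W(a)$. Proposition~\ref{p:block} with $N=1$ gives
\begin{equation}
\label{eq:quad}
 \int\|Y_r(Z_0+Z_\phi)\psi\|^2dr\to
 \frac12\iint\Bigl(\kappa_W\sum_\pm|[\nabla\phi_\pm,m_\pm]|^2+J_W\tau^2|m_+-m_-|^2\Bigr)d\xi\,d\mu .
\end{equation}

Both terms displayed in \eqref{eq:taylor} are annihilated by $\cL$. To compute a row of $\cL Z_\phi$ we expand at the site of that row, and obtain
\[
 \cL Z_\phi=L^{-2}\sum_{\pm,i,j}\partial_i\partial_j\phi_\pm(X/L)\,a_{ij}^\pm+\cO(L^{-3})
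\]
in operator norm. Here $a_{ij}^\pm=a_{ji}^\pm$ are symbols on $\Ran\Pi_\pm$, independent of $\phi$ and continuous in $\alpha$. On the other hand,
\[
 \tr(Z_\phi\cL Z_\phi)=\int\|[B_r,Z_\phi]\|_{\rm HS}^2\,dr\to\kappa_W\int_\T|\nabla\phi|^2 .
\]
Comparing the two formulas gives $\Tr a_{ij}^\pm=-\kappa_W\delta_{ij}$ at $\alpha_0$. By Proposition~\ref{p:block},
\begin{equation}
\label{eq:lin}
 \langle\dG(\cL Z_\phi)\rangle_\psi\to-\kappa_W\sum_\pm\iint\tr(m_\pm\Delta\phi_\pm)\,d\xi\,d\mu .
\end{equation}

Now use \eqref{eq:square} with $Z=Z_0+Z_\phi$ and drop its first term. Since $|[\nabla\phi_\pm,m_\pm]|\leq|\nabla\phi_\pm|$, equations \eqref{eq:K}, \eqref{eq:quad} and \eqref{eq:lin} give
\begin{equation}
\label{eq:G}
 \liminf\langle\mathbb K\rangle_\psi\geq\int G_\phi\,d\mu,\qquad
 G_\phi(m):=-\kappa_W\sum_\pm\int_\T\bigl(\tr(m_\pm\Delta\phi_\pm)+\tfrac12|\nabla\phi_\pm|^2\bigr).
\end{equation}

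It remains to let $\phi$ depend on $m$. Take $\phi^{1}=0,\phi^{2},\dots,\phi^{k}$ and $\varepsilon>0$. A partition of unity on $\mathscr X$ and the Stone--Weierstrass theorem give real polynomials $F_i$ with
\[
 \sum F_i^2\leq1,\qquad \sum F_i^2G_{\phi^i}\geq\max_iG_{\phi^i}-\varepsilon .
\]
Since $[\varrho(B_r)-Y_r(Z_0),F_i(\mathsf M)]=\cO(L^{-2})$, we have $\sum_i\langle\mathbb K\rangle_{F_i(\mathsf M)\psi}\leq\langle\mathbb K\rangle_\psi+o(1)$. By \eqref{eq:cond} we may apply \eqref{eq:G} to each $F_i(\mathsf M)\psi$. Letting $\varepsilon\to0$, we get $\liminf\langle\mathbb K\rangle_\psi\geq\int\max_iG_{\phi^i}\,d\mu$. Along a dense sequence $\phi^i$ the maximum increases to $\frac12\kappa_W\int|\nabla m|^2$. Together with \eqref{eq:K}, and \eqref{eq:quad} for $\phi=0$, this proves \eqref{eq:low}. The proof used only that $\tau_L\to\tau$, so it also applies with both replaced by $0$.
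\end{proof}

\section{Electric charge and topological charge}
\label{s:charge}

Two ideas from physics lie behind this section. A closed loop of unitaries in the bulk can act as a shift on the boundary, as in the driven model of Rudner, Lindner, Berg and Levin \cite{RLBL}. The momentum of a ferromagnetic chain is a Berry phase, as observed by Haldane \cite{Hal}.

\subsection{Deformation to a boundary shift}
We regard $\Sigma$ as a grid with edges $3$ and $3\omega$. For small $a>0$ let $R_a:=\{t_1+t_2\omega:0\leq t_j\leq a\}\subset\T$, and let $R$ be the union of the faces of the grid contained in $LR_a$. Let $S\subset\Sigma_L$ be the set of vertices within graph distance $\varepsilon L$ of $\partial R$. Then $S$ is connected and $|S|\leq C\varepsilon L^2$. Bounds in $\cA(S)$ are understood to be uniform in $\varepsilon$ as well as in $L$.

Let $\cU(S)$ be the set of time-one propagators of piecewise continuous self-adjoint generators on $\hh_+$ (or on $\hh_-$) which are bounded in $\cA(S)$. It is a normal subgroup of the unitaries of that space belonging to $\cA$.

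\begin{lem}
\label{l:shift}
There is an integer $\varsigma$, independent of $a,\varepsilon,L$, with the following property. There is a cyclic list $v_1,\dots,v_M$ of distinct vectors $w_x^\beta$, running once counterclockwise along $\partial R$ in bounded steps, such that
\[
 e^{2\pi i\varsigma F}\in T\,\cU(S).
\]
Here $F$ is any self-adjoint operator on $\hh_+$ with $F-\Pi_+1_R\Pi_+\in\cA(S)$, and $T$ is any unitary with $Tv_i=\pm v_{i+1}$ which fixes the orthogonal complement of the list.
\end{lem}

\begin{proof}
Modulo $\cA(S)$, $F$ is a central projection. Let $u_t$ be a piecewise smooth loop of smooth unitary automorphisms of $E'$, based at $I$, with $\partial_tu_t=iG_tu_t$. A \emph{lift} is a self-adjoint family $\widetilde G_t\in\cA$ with $\widetilde G_t\equiv FG_t$ modulo $\cA(S)$, for instance $\operatorname{Re}(FG_t)$. By Duhamel's formula its propagator satisfies $\tilde u_t\equiv Fu_t+I-F$. If the loop and the lift depend on a parameter $\sigma$, then
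\[
 \tilde u_1^{-1}\partial_\sigma\tilde u_1=i\int_0^1\tilde u_t^{-1}(\partial_\sigma\widetilde G_t)\tilde u_t\,dt
 \equiv Fu_1^{-1}\partial_\sigma u_1=0 .
\]
Two lifts of one loop are joined by a segment. Hence the coset $\tilde u_1\cU(S)$ depends only on the homotopy class of the loop.

The rank of $E'$ is in the stable range. By Bott periodicity \cite{At}, the fundamental group of its unitary automorphism group is $K^0(\C/\Sigma^*)\simeq\mathbb Z^2$, with the subbundle $\Ran p$ corresponding to the loop $e^{2\pi itp}$. Since $c_1(E')=-1$, this group is generated by $E'$ and the trivial line bundle, that is by $p=I$ and $p=\sum_xp_x^+$. These two loops have lifts $2\pi F$ and $2\pi\sum_{x\in R}p_x^+$, with endpoints $e^{2\pi iF}$ and $I$. So for each loop there is an integer $\varsigma$ such that the endpoints of its lifts lie in $e^{2\pi i\varsigma F}\cU(S)$.

It remains to find a loop with a lift which ends at a cyclic shift. Label the vectors $w_x^\beta$ by the four oriented edges leaving $x$, and assign each oriented edge to the face on its left. Let $\pi_1$ move an edge one step counterclockwise around its face, and let $\pi_2$ reverse it. Then $\pi_2\pi_1$ cyclically permutes the four edges entering each vertex. Put $\pi_3:=(\pi_2\pi_1)^{-1}$.

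Each $\pi_k$ is a product of disjoint cycles, indexed by faces, unoriented edges and vertices respectively. Choose a logarithm of each cycle in a translation invariant way. Running $\pi_1,\pi_2,\pi_3$ in succession gives a loop. We lift it by keeping only the cycles of the faces, interior edges and interior vertices of $R$.

The endpoint is a permutation. It fixes the edges of faces outside $R$, and the edges entering interior vertices. Consider an edge of a face of $R$ which enters a boundary vertex $x$. It is sent to the next such edge around $x$ if there is one, and otherwise to the boundary edge leaving $x$. These edges form a single cycle around $\partial R$. Finally, changing signs multiplies $T$ by an element of $\cU(S)$.
\end{proof}

\begin{lem}
\label{l:triv}
Let $u=u_+\oplus u_-$ with $u_\pm\in\cU(S)$ and $\det u_+=\det u_-=\delta$. Then for every $\psi$,
\[
 \|(\Gamma(u)-\delta^n)\psi\|^2\leq C\sum_{x\in S}\ee_x(\psi).
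\]
\end{lem}

\begin{proof}
Assigning each site to a nearest point of $S$, write the generator of $u_\pm$ as $\sum_{x\in S}G^\pm_{t,x}$, with $G_{t,x}^\pm$ self-adjoint on $\hh_\pm$ and $\|G_{t,x}^\pm\|_{x,3}\leq C$. Put
\[
 \Delta_t:=\exp\Bigl(i\sum_{\pm,x}p_x^\pm\int_0^t\tr G^\pm_{t',x}\,dt'\Bigr),\qquad u_t=:\Delta_tu'_t .
\]
The generator of $u_t'$ is the sum of the operators $\Delta_t^{-1}(G_{t,x}^\pm-\tr(G^\pm_{t,x})p_x^\pm)\Delta_t$. They lie in $\mathfrak g$ and are bounded in $\|\cdot\|_{x,3}$. Since $u_t'\in\cA$, we have $\ee_x(\Gamma(u'_t)\psi)\leq C\ee_x(\psi)$. Differentiating $\langle\psi,\Gamma(u_t')\psi\rangle$ and using \eqref{eq:loc2}, we obtain
\[
 \|(\Gamma(u_1')-I)\psi\|^2\leq2|\langle\Gamma(u_1')-I\rangle_\psi|\leq C\sum_{x\in S}\ee_x(\psi).
\]

The operators $n_x^\pm:=\dG(p_x^\pm)$ commute and have integer spectrum. Consider the joint spectral subspace on which $n_x^\pm$ are independent of $x\in S$ and $n_x^++n_x^-=n$. On it $\Gamma(\Delta_1)=\delta^n$. As $S$ is connected, the squared norm of the component of $\psi$ outside this subspace is at most
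\[
 \sum_\pm\sum_{x\sim y\text{ in }S}\|(n_x^\pm-n_y^\pm)\psi\|^2+\sum_{x\in S}\|(n_x^++n_x^--n)\psi\|^2\leq C\sum_{x\in S}\ee_x(\psi).
 \qedhere
\]
\end{proof}

\subsection{The charge density}
\begin{prop}
\label{p:charge}
Let $\psi$ have bounded energy and defect measure $\mu$. Then for $\chi\in C^\infty(\T)$,
\begin{equation}
\label{eq:charge}
 \varsigma\,\langle\rho(\chi(\cdot/L))\rangle_\psi\longrightarrow\iint\chi\,q_m\,d\xi\,d\mu(m).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\chi$ is real. Let $f$ be a mollification of $1_{R_a}$ at scale $c\varepsilon$, with $c$ small, and put $f_x(z):=f((z-x)/L)$. We first compute $\langle e^{2\pi i\varsigma\rho(f_x)}\rangle_\psi$.

Cut the list in Lemma~\ref{l:shift} into $N$ arcs of length at most $CL/N$. Choose their first elements $v_{i_1},\dots,v_{i_N}$ to be translates of fixed vectors, at positions $L\xi_l+\cO(1)$ with distinct $\xi_l\in\partial R_a$. Let $g_{i,i'}$ be the rotation $v_i\mapsto v_{i'}\mapsto-v_i$. For an arc $I=[i,i']$ put $T_I:=g_{i,i+1}\cdots g_{i'-1,i'}$, and let $T_0^+:=g_{i_1,i_2}\cdots g_{i_{N-1},i_N}$. Then $T_0^+\prod_IT_I$ is a shift as in Lemma~\ref{l:shift}, with determinant one.

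The map $\mathscr T_0$ is antilinear, so the lemma also holds on $\hh_-$, with the same $\varsigma$ and with the list $\mathscr T_0v_i$ taken in the opposite order. We make the same construction there. Thus
\[
 e^{2\pi i\varsigma A(f_0)}=T_0\,T'u ,
\]
where $T_0=T_0^+\oplus T_0^-$, $T'$ is the product of the $T_I$ in both sectors, and $u$ is as in Lemma~\ref{l:triv}. By \eqref{eq:T}, $\delta=e^{\pi i\varsigma\tr A(f_0)}$, so that $e^{2\pi i\varsigma\rho(f_0)}=\Gamma(T_0)\Gamma(T')\,\delta^{-n}\Gamma(u)$.

Next we show that $\Gamma(T')$ hardly changes $\psi$. Let $\Xi_i:=\Gamma(g_{i,i+1})-I$. Since $\Gamma(g_{i,i+1})^4=I$, the non-zero eigenvalues of the normal operator $\Xi_i$ have modulus at least one. Hence $|\langle\psi',\Xi_i\psi\rangle|\leq\|\Xi_i\psi'\|\|\Xi_i\psi\|$. Expand $\Gamma(T_I)=\prod(I+\Xi_i)$ and group the terms by their first and last factors. The intermediate factors add up to unitaries, so
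\[
 |\langle\psi',(\Gamma(T_I)-I)\psi\rangle|\leq\Bigl(\sum_{i,i+1\in I}\|\Xi_i\psi'\|\Bigr)\Bigl(\sum_{i,i+1\in I}\|\Xi_i\psi\|\Bigr).
\]
The operators of different arcs commute. Telescoping over the arcs and using the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:arcs}
 \|(\Gamma(T')-I)\psi\|^2\leq CLN^{-1}\sum_{y\in\partial R\cap\Sigma_L}\ee_y(\psi).
\end{equation}
Now translate the whole construction by $x$ and average. By \eqref{eq:loc1}, Lemma~\ref{l:triv} and \eqref{eq:arcs},
\begin{equation}
\label{eq:cyc}
 \avg_x\bigl\|\bigl(e^{2\pi i\varsigma\rho(f_x)}-\Gamma(T_0)_x\bigr)\psi\bigr\|^2\leq C(\varepsilon+N^{-1}).
\end{equation}

The operator $\Gamma(T_0)$ involves only $2N$ orbitals, so Proposition~\ref{p:block} applies to it. By Proposition~\ref{p:low} we may assume $m\in\mathcal M$, and then the ranks of $m_\pm$ are constant. Let $\mathsf f_l$ be an orthonormal frame of $\Ran m_+(\xi+\xi_l)$, with $\mathsf f_{N+1}=\mathsf f_1$. The Slater expectation of $\Gamma(T_0^+)$ is $\prod_l\det(\mathsf f_{l+1}^*\mathsf f_l)$. There is no extra sign, since for constant $m_+$ the expectation is a power of $\det T_0^+=1$.

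For almost every $\xi$ the restriction of $m_+$ to $\xi+\partial R_a$ is in $H^1$. As $N\to\infty$ the product then converges to the holonomy of $\det\Ran m_+$, which is $\exp(2\pi i\int_{\xi+R_a}j(m_+))$. For smooth maps this is Stokes' theorem. The general case follows, for almost every $\xi$, from Fubini's theorem and the density of smooth maps among $H^1$ maps from a surface to a compact manifold \cite[\S4]{SU}. On $\hh_-$ the orientation is reversed. Letting $N\to\infty$ in \eqref{eq:cyc}, we conclude that
\begin{equation}
\label{eq:exp}
 \limsup_{L\to\infty}\Bigl|\avg_x\chi(x/L)\langle e^{2\pi i\varsigma\rho(f_x)}\rangle_\psi
 -|\T|^{-1}\!\iint\chi(\xi)\,e^{2\pi i\int_{\xi+R_a}q_m}\,d\xi\,d\mu\Bigr|\leq C\varepsilon^{\frac12}.
\end{equation}

This determines the charge only modulo integers. The Coulomb energy removes the ambiguity. We have $L^{-2}\widehat V(p/L)\geq c\langle p\rangle^{-2}$ for $p\in\Lambda^*$. So along a subsequence, $\langle\rho(\chi(\cdot/L))\rangle_\psi\to\mathsf r(\chi)$ for a distribution $\mathsf r$, and $\|\rho_{p/L}\psi\|^2\to\sigma_p$ with $\sum\sigma_p\langle p\rangle^{-2}<\infty$. The Fourier coefficients of $f$ are rapidly decreasing and are bounded by $Ca\min(a,|p|^{-1})$, uniformly in $\varepsilon$. Plancherel's formula gives
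\[
 \lim_{L\to\infty}\avg_x\|\rho(f_x)\psi\|^2\leq Ca^2\sum_p\sigma_p\min(a,|p|^{-1})^2=o(a^2),\qquad a\to0 .
\]
Take imaginary parts in \eqref{eq:exp}, use $|\sin t-t|\leq t^2$, and let $\varepsilon\to0$. With $*$ denoting convolution on $\T$, this gives
\[
 2\pi\varsigma\,\mathsf r(\chi*1_{R_a})=\iint\chi(\xi)\sin\Bigl(2\pi\int_{\xi+R_a}q_m\Bigr)d\xi\,d\mu+o(a^2).
\]
By Proposition~\ref{p:low}, $q_m\in L^1(d\xi\,d\mu)$. Hence $|R_a|^{-1}\int_{\xi+R_a}q_m\to q_m$ in that space, and by uniform integrability $|R_a|^{-1}\sin(2\pi\int_{\xi+R_a}q_m)\to2\pi q_m$ as well. Dividing by $|R_a|$ and letting $a\to0$ proves \eqref{eq:charge}.
\end{proof}

We show in the next section that $\varsigma=\pm1$. We orient $\T$ so that $\varsigma=1$. This choice does not affect $e(Q)$, since exchanging $m_+$ and $m_-$ shows that $e(-Q)=e(Q)$.

\section{Convergence to the sigma model}
\label{s:conv}

We first show that smooth fields suffice in \eqref{eq:eQ}. The averaging device is that of M\"uller and \v Sver\'ak \cite{MS}.

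\begin{lem}
\label{l:smooth}
The infimum in \eqref{eq:eQ} is unchanged if it is taken over smooth $m$.
\end{lem}

\begin{proof}
Let $u$ be $m_+$ or $m_-$, of rank $\nu$ with $0<\nu<n$. By \cite[\S4]{SU} there are smooth projection valued $u_k\to u$ in $H^1$. Then $j(u_k)\to j(u)$ in $L^1$, so the integers $\int j(u_k)$ are eventually equal to $\int j(u)$. It suffices to prove that $j(u_k)\to j(u)$ in $H^{-1}$.

Cover $\T$ by finitely many discs $B$ on which $\int_B|\nabla u_k|^2$ is small for all $k$. For a uniformly distributed unit vector $y\in\bigwedge^\nu\C^n$, consider the section $\sigma_y:=(\bigwedge^\nu u_k)y$ of $\det\Ran u_k$. By the area formula its mean number of zeros in $B$ is at most $C\int_B|\nabla u_k|^2$. So it has no zeros in $B$ for a set of $y$ of probability at least $\frac12$.

For such $y$, the connection form in this trivialisation gives $j(u_k)=\operatorname{curl}\beta_y$ on $B$, with $|\beta_y|\leq C|\nabla u_k|/|\sigma_y|$. The mean of $|\sigma_y|^{-1}$ is finite and independent of the point. Averaging over $y$ and using a partition of unity, we obtain
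\[
 j(u_k)=\operatorname{curl}\beta_k+\beta_k',\qquad |\beta_k|+|\beta_k'|\leq C|\nabla u_k| .
\]
For every $\varepsilon>0$, the pair $(\beta_k,\beta_k')$ is the sum of a sequence bounded in $L^4$ and one of norm at most $\varepsilon$ in $L^2$. Multipliers of order zero preserve this property, so the functions $|(1-\Delta)^{-1/2}j(u_k)|^2$ are uniformly integrable. Since $(1-\Delta)^{-1/2}j(u_k)$ converges in $L^1$, it converges in $L^2$.
\end{proof}

\begin{thm}
\label{t:1}
Let $\alpha_0$ be a simple real magic parameter, let $n\geq2$, and let $V$ be given by \eqref{eq:V}. For every $Q\in\mathbb Z$, in the limit \eqref{eq:scal},
\[
 \EL(Q)\longrightarrow e(Q)-\tfrac12nJ\tau^2|\T| ,
\]
where $e(Q)$ is the infimum in \eqref{eq:eQ}. That infimum is attained, and every defect measure of a sequence of normalised ground states of charge $Q$ is concentrated on the minimisers.
\end{thm}

\begin{proof}
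For projections $m_\pm$ on $\C^n$ we have
\begin{equation}
\label{eq:n}
 |m_+-m_-|^2+|m_++m_--I|^2=n .
\end{equation}

\emph{Upper bound.} Let $m\in\mathcal M$ be smooth. Choose symbols $\theta_j^\pm$ and $s$, independent of $\alpha$, such that $\cD(X_i^\pm,X_j^\pm)$ is within $\varepsilon$ of $\kappa\delta_{ij}$ and $2\langle h,s\rangle-\cD(s)\geq J-\varepsilon$. Define $Z_m$ by \eqref{eq:Z} with these $\theta_j^\pm$, and put
\[
 \Phi:=m_+(I-m_-)+(I-m_+)m_-,\qquad
 Z:=Z_m-2\tau L^{-1}\operatorname{Re}\bigl(\Pi_+s\,\Phi(X/L)\,\Pi_-\bigr).
\]
Note that $\tr\Phi=|\Phi|^2=|m_+-m_-|^2$.

We have $(I-\Pi_\pm)m_\pm(X/L)\Pi_\pm=\cO(L^{-1})$, so $\Pi_\pm m_\pm(X/L)\Pi_\pm$ is a projection up to $\cO(L^{-2})$. The corrections of order $L^{-1}$ are tangent to the projections, since $m_\pm\partial_jm_\pm+(\partial_jm_\pm)m_\pm=\partial_jm_\pm$ and $m_+\Phi+\Phi m_-=\Phi$. Thus $Z^2-Z\in L^{-2}\cA$. Expansion in a power series shows that the projection
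\[
 \gamma:=\tfrac12+(Z-\tfrac12)\bigl(I+4(Z^2-Z)\bigr)^{-1/2}
\]
satisfies $\gamma-Z\in L^{-2}\cA$. Let $\psi$ be the Slater determinant of $\gamma$. Its defect measure is the point mass at $m$, because $\mathsf M^\pm(\phi)$ has variance $\cO(L^{-2})$. By Wick's formula,
\[
 \langle\mathbb H\rangle_\psi=\frac{\tau_L}L\tr(h_\alpha\gamma)
 +\frac1{4|\T_L|}\sum_\eta\widehat V(\eta)\|[A_\eta,\gamma]\|_{\rm HS}^2
 +\frac1{2|\T_L|}\sum_\eta\widehat V(\eta)|\langle\rho_\eta\rangle_\psi|^2 .
\]

The first term tends to $-\tau^2\langle h,s\rangle\int|m_+-m_-|^2$. By \eqref{eq:taylor}, and up to an error $\cO(L^{-1}\langle\eta\rangle^{-\infty})$, $\|[A_\eta,\gamma]\|^2_{\rm HS}$ equals
\[
 \int_\T\Bigl(\sum_\pm\Bigl\|\sum_j[A_\eta,X_j^\pm]\otimes\partial_jm_\pm\Bigr\|_2^2
 +\tau^2\|[A_\eta,s]\|_2^2\,|m_+-m_-|^2\Bigr)d\xi=\cO(|\eta|^2\langle\eta\rangle^{-\infty}).
\]
The error contributes $\cO(L^{-1}\log L)$ to the energy. Since $|\eta|^2\widehat V(\eta)$ is bounded and tends to $1$ for $\eta\neq0$, the second term converges. The limit of the first two terms together is
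\[
 \frac12\int_\T\bigl(\kappa|\nabla m|^2-J\tau^2|m_+-m_-|^2\bigr)+\cO(\varepsilon).
\]

For the third term, note that every $a\in\mathfrak g$ commutes with the constant projection $\gamma_m(x/L)$ and satisfies $\tr(a\gamma_m(x/L))=\frac n2\tr a$. The entries of $\gamma-\gamma_m(x/L)$ are $\cO(L^{-1}\langle i-x\rangle\langle i-i'\rangle^{-\infty})$. Wick's formula therefore gives $\ee_x(\psi)\leq CL^{-2}$. Applying \eqref{eq:loc2} to $a=A(\delta_z)$, where $\delta_z$ is a point mass, shows that the mean charge density is $\cO(L^{-2})$ uniformly on $\T_L$. Hence $\sum_\eta|\langle\rho_\eta\rangle_\psi|^2\leq C$. So the third term is bounded, and the modes $|\eta|>M/L$ contribute $\cO(M^{-2})$ to it.

In particular $\psi$ has bounded energy, and Proposition~\ref{p:charge} applies. Taking $\chi=1$ and any $m$ with $\int q_m=1$ shows that $\varsigma$ divides $1$, as claimed in \S\ref{s:charge}. For general $m$ the proposition now shows that $\psi$ has charge $\int q_m$ for large $L$, and that
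\[
 \langle\rho_{p/L}\rangle_\psi\to\widehat q_m(p):=\int_\T e^{i\langle p,\xi\rangle}q_m\,d\xi .
\]
Since $L^{-2}\widehat V(p/L)\to(|p|^2+\lambda^{-2})^{-1}$, the third term converges to the last term of \eqref{eq:sigma}. With \eqref{eq:n} and Lemma~\ref{l:smooth} this proves the upper bound.

\emph{Lower bound.} Let $\psi$ be normalised ground states of charge $Q$. If $2W$ is regular then $2\widehat W\leq\widehat V$ for large $L$, and Proposition~\ref{p:low} gives $\mathbb H\geq\frac12\VV-C$. By the upper bound, $\psi$ has bounded energy. Pass to any subsequence with a defect measure $\mu$.

By \eqref{eq:cond}, Proposition~\ref{p:charge} and polarisation,
\[
 \langle F(\mathsf M)\psi,\rho_{p/L}\psi\rangle\to\int\overline{F(m)}\,\widehat q_m(p)\,d\mu
\]
for all polynomials $F$. For $p=0$ this says that $\int_\T q_m=Q$ for almost every $m$. For general $p$, the Cauchy--Schwarz inequality and the density of polynomials give
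\begin{equation}
\label{eq:coul}
 \liminf\|\rho_{p/L}\psi\|^2\geq\int|\widehat q_m(p)|^2d\mu .
\end{equation}
For regular $W$, fixed $M$ and large $L$,
\[
 \VV\geq\VV_W+\frac1{2|\T|}\sum_{|p|\leq M}\bigl((|p|^2+\lambda^{-2})^{-1}-o(1)\bigr)|\rho_{p/L}|^2 .
\]
Apply \eqref{eq:low} and \eqref{eq:coul}, and then let $M\to\infty$ and $\widehat W\uparrow|\eta|^{-2}$. By Lemma~\ref{l:cell} and \eqref{eq:n},
\[
 \liminf\EL(Q)+\tfrac12nJ\tau^2|\T|\geq\int\cE(m)\,d\mu\geq e(Q).
\]
The upper bound forces equality throughout. Hence $\cE(m)=e(Q)$ for $\mu$-almost every $m$.
\end{proof}

\section{Pairing}
\label{s:pair}

An even charge can be shared equally between $m_+$ and $m_-=I-m_+$ at no cost in superexchange. We now show that an odd charge always costs more. The proof uses the ball growth method of Jerrard \cite{Je} and Sandier \cite{Sa}, with a parity in place of the degree of a vortex.

\begin{thm}
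\label{t:2}
In the setting of Theorem~\ref{t:1} there are $c_Q,C_Q>0$, depending only on $Q$, $n$, $U$ and $\alpha_0$, such that for all $0<\lambda\leq1$ and $\tau\geq0$,
\begin{align}
\label{eq:even}
 0\leq e(Q)-2\pi\kappa|Q|&\leq C_Q\lambda &&\text{if $Q$ is even or $\tau=0$},\\
\label{eq:odd}
 e(Q)-2\pi\kappa|Q|&\geq c_Q\log(1+\tau\lambda)&&\text{if $Q$ is odd}.
\end{align}
Consequently, for every odd $Q$, in the limit \eqref{eq:scal},
\begin{equation}
\label{eq:bind}
 \lim\bigl(2\EL(Q)-\EL(Q+1)-\EL(Q-1)\bigr)\geq c_Q\log(1+\tau\lambda)-C_Q\lambda .
\end{equation}
\end{thm}

\begin{proof}
Write $\cE=\cE_\nabla+\cE_J+\cE_C$ for the gradient, superexchange and Coulomb parts of \eqref{eq:sigma}. Derivatives of a projection $u$ are off-diagonal with respect to $u$. This gives the Belavin--Polyakov inequality $4\pi|j(u)|\leq|\nabla u|^2$, and hence
\begin{equation}
\label{eq:BP}
 \cE(m)\geq2\pi\kappa|Q|+\cE_J(m)+\cE_C(m).
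\end{equation}

For the upper bound in \eqref{eq:even}, let $u(z)$ be the projection onto $(z,\lambda^{1/2}\chi(z),0,\dots,0)$, where $\chi$ is supported in a small fixed disc and equals $1$ near $0$. Where $\chi=1$ the Belavin--Polyakov inequality is an equality, and $j(u)$ has a fixed sign. Elsewhere $|\nabla u|^2\leq C\lambda$. Thus
\[
 \int j(u)=\pm1,\qquad \int|\nabla u|^2\leq4\pi+C\lambda,\qquad \int j(u)^2\leq C\lambda^{-1},
\]
and replacing $z$ by $\bar z$ changes the sign. For even $Q$, let $m_+$ consist of $|Q|/2$ disjoint copies of $u$ and put $m_-=I-m_+$. For $\tau=0$, use $|Q|$ copies and a constant $m_-$. In both cases $\cE_J=0$ and $\cE_C\leq\frac12\lambda^2\|q_m\|_{L^2}^2\leq C_Q\lambda$. This proves \eqref{eq:even}.

Now let $m$ be smooth with odd charge $Q$, and let $\tau>0$. We claim that
\begin{equation}
\label{eq:claim}
 \cE_J\,\cE_C\geq c\,(\tau\lambda)^2e^{-C\cE}.
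\end{equation}
Put $u:=m_+$, $v:=I-m_-$ and $\varphi:=(\lambda^{-2}-\Delta)^{-1}q_m$. Then $u$ and $v$ have equal rank, $q_m=j(u)+j(v)$, and
\[
 2\cE_C=\|\nabla\varphi\|_{L^2}^2+\lambda^{-2}\|\varphi\|_{L^2}^2\geq\lambda^2/|\T|,\qquad \cE\geq2\pi\kappa .
\]
With $C_0$ large and $c_0$ small, put
\[
 r_0:=C_0\tau^{-1}(\cE_J\cE)^{\frac12},\qquad r_1:=c_0\lambda\,\cE_C^{-\frac12}\leq Cc_0 .
\]
The claim follows once we show that $r_0\geq r_1e^{-C\cE}$. So we may assume that $r_0<r_1$.

By the coarea formula there is a regular value $t\in(\frac18,\frac14)$ of $|u-v|^2$ whose level set has length at most $C\int|u-v||\nabla(u-v)|\leq r_0$. Cover each of its components by a disc with radius equal to its length. Whenever two discs meet, replace them by a disc containing both, with radius the sum of their radii. We obtain disjoint discs of total radius at most $r_0$. Their complement is connected and misses the level set. The set $\{|u-v|^2\geq t\}$ has area at most $C\cE_J\tau^{-2}\leq Cr_0^2$, which is small. Hence $|u-v|\leq\frac12$ outside the discs.

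In that region $v:\Ran u\to\Ran v$ is an isomorphism. Its normalised determinant is a unit section of $\operatorname{Hom}(\det\Ran u,\det\Ran v)$. The connection form in this trivialisation gives a one-form $\beta$ with
\[
 d\beta=(j(u)-j(v))\,d\xi,\qquad |\beta|\leq C(|\nabla u|+|\nabla v|).
\]
For every disc $B$ whose boundary lies in the region,
\[
 N(B):=\int_B(j(u)-j(v))-\int_{\partial B}\beta
\]
is an integer. If disjoint discs cover the original ones, then Stokes' theorem gives $\sum N(B)=Q-2\int_\T j(v)$. This is odd, so at least one of the discs has odd $N(B)$.

Let $B$ be such a disc, of radius $r_B\leq r_1$. The holonomy of $\det\Ran v$ along $\partial B$ gives
\[
 \operatorname{dist}\Bigl(\int_Bj(v),\mathbb Z\Bigr)\leq C\int_{\partial B}|\nabla v| .
\]
Also $\int_Bq_m=N(B)+2\int_Bj(v)+\int_{\partial B}\beta$. So if $\int_{\partial B}(|\nabla u|+|\nabla v|)$ is below a fixed small constant, then $|\int_Bq_m|\geq\frac12$. On the other hand, for $c_0$ small,
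\[
 \Bigl|\int_Bq_m\Bigr|\leq\int_{\partial B}|\nabla\varphi|+\lambda^{-2}\int_B|\varphi|
 \leq\int_{\partial B}|\nabla\varphi|+Cr_B\lambda^{-1}\cE_C^{\frac12}\leq\int_{\partial B}|\nabla\varphi|+\tfrac14 .
\]
In either case the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:circle}
 \int_{\partial B}\bigl(|\nabla u|^2+|\nabla v|^2+|\nabla\varphi|^2\bigr)\geq c/r_B .
\end{equation}

Now dilate all the discs by a common factor, merging them as above when they touch, until the total radius $r$ reaches $r_1$. Mergers preserve $r$, the swept annuli are disjoint, and between mergers $dr_B/r_B=dr/r$. At each stage some disc satisfies \eqref{eq:circle}. Integration gives $\cE\geq c\log(r_1/r_0)$, which proves \eqref{eq:claim}.

Put $x:=\cE(m)-2\pi\kappa|Q|$. By \eqref{eq:BP} and \eqref{eq:claim}, $x\geq2(\cE_J\cE_C)^{1/2}\geq c_Q\tau\lambda e^{-Cx}$. Hence $e^{(C+1)x}-1\geq c_Q\tau\lambda$, and \eqref{eq:odd} follows from Lemma~\ref{l:smooth}. Finally, $|Q+1|+|Q-1|=2|Q|$ for odd $Q$. So \eqref{eq:bind} follows from \eqref{eq:even}, \eqref{eq:odd} and Theorem~\ref{t:1}.
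\end{proof}

\noindent
{\bf Remark.}
The logarithm in \eqref{eq:pair} has the right order when $\tau\lambda$ is large. Let $m_+$ be a fixed smooth map of degree one, rescaled to a disc of radius $1/\tau$ and constant outside it. Let $m_-$ be the complementary constant projection. Then $\cE_\nabla+\cE_J\leq C$ and $|\widehat q_m(p)|\leq C\langle p/\tau\rangle^{-1}$, so $e(1)\leq C\log(\tau\lambda)$. In this regime one added electron costs an energy comparable to $\log(\tau\lambda)$, while two electrons together cost at most $4\pi\kappa+C\lambda$.

\end{document}
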